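# Weak\* envelopes via Cantor–Bendixson derivatives: short proofs of the García–Kalenda–Maestre theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Kalenda and Maestre showed that the dual of every separable non-quasireflexive Banach space contains absolutely convex open sets whose iterated weak\* envelopes first fill the space at any prescribed countable successor stage. They deduced that holomorphic extension to the envelope can fail within the natural algebra. Their proof rests on Ostrovskii's transfinite construction of subspaces, which rests on the Davis–Johnson basic sequence theorem. We give a direct proof that needs neither. One series defines the set, and its envelopes are controlled by the Cantor–Bendixson derivatives of a countable compact space. We also prove the other theorems of their paper, replacing the long construction of a bounded balanced example by a short Baire category argument.

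## 1. Introduction

### Notation

Let $X$ be a real or complex Banach space. It is *quasireflexive* if $\dim X^{**}/X<\infty$. We write $B$ and $D$ for the open and closed unit balls of $X^*$, $\operatorname{Int}$ for norm interior, and $\overline S^{\,*}$ for weak\* closure.

Let $U\subset X^*$ be norm open. A bounded set $S$ is *$U$-bounded* if $S+rD\subset U$ for some $r>0$. The *envelope* of $U$ and the *derived set* of an arbitrary $A\subset X^*$ are
$$\widetilde U=\bigcup\{\overline S^{\,*}: S\text{ is }U\text{-bounded}\},\qquad A^{(1)}=\bigcup\{\overline S^{\,*}:S\subset A\text{ is bounded}\}.$$
Their transfinite iterates are denoted by $U^{[\alpha]}$ and $A^{(\alpha)}$. Here $U^{[0]}=U$, $A^{(0)}=A$, and unions are taken at limit ordinals.

If $S$ is $U$-bounded, then so is $S+rD$ for small $r>0$, and
$$\overline S^{\,*}+rD\subset\overline{S+rD}^{\,*}\subset \widetilde U.\tag{1}$$
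Thus $\widetilde U$ is an open set containing $U$, and $\overline S^{\,*}$ is $\widetilde U$-bounded. The set $U$ is *boundedly regular* if, conversely, every $\widetilde U$-bounded set lies in the weak\* closure of a $U$-bounded set.

For complex $X$, let $H_{w^*u}(U)$ be the algebra of holomorphic functions on $U$ that are uniformly weak\* continuous on every $U$-bounded set.

### The results

The following statement collects the main results of [GKM], namely Theorems 3.1, 4.2, 4.7 and 5.1 in the arXiv numbering.

**Main Theorem.**

**(A)** *If $U\subset X^*$ is open and convex, then $U^{[\alpha]}=\operatorname{Int}U^{(\alpha)}$ for every ordinal $\alpha$. Moreover, the following conditions are equivalent, and they hold if $U$ is boundedly regular:*

- *(a) $U^{[2]}=\widetilde U$;*
- *(b) $\widetilde U=\operatorname{Int}\overline U^{\,*}$;*
- *(c) $U^{(1)}$ is norm dense in $\overline U^{\,*}$.*

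**(B)** *If $X$ is not quasireflexive and $\alpha<\omega_1$, there is an unbounded absolutely convex open set $U\subset X^*$ such that*
$$U^{[\beta]}\subsetneq U^{[\beta+1]}\quad(\beta\le\alpha),\qquad U^{[\alpha+1]}=X^*.$$
*In particular, $X^*$ contains an absolutely convex open set that is not boundedly regular.*

**(C)** *Let $X$ be complex and let $U\subset X^*$ be absolutely convex and open. Every member of $H_{w^*u}(U)$ extends to a member of $H_{w^*u}(\widetilde U)$ if and only if $U$ is boundedly regular.*

In [GKM] the transfinite assertion of (B) is stated only for separable $X$. We also prove the one remaining theorem of that paper, its Theorem 2.2.

**Theorem D.** *Let $X$ be separable. Suppose that, for some $\varepsilon>0$, every nonempty relatively weak\* open subset of $D$ has diameter at least $\varepsilon$. Then there is a balanced open set $U\subsetneq B$, weak\* dense in $B$, with $\widetilde U=U$.*

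### Previous proofs

The deep part of the Main Theorem is (B). The known proof has three layers.

1. Davis and Johnson [DJ] construct, in every non-quasireflexive space, a basic sequence that is bounded away from zero and splits into infinitely many subsequences with uniformly bounded partial sums.
2. From this sequence, Ostrovskii [O1] constructs by transfinite recursion a subspace $E\subset X^*$ with $E^{(\alpha)}\ne E^{(\alpha+1)}=X^*$.
3. García, Kalenda and Maestre extract from his proof that $E^{(\alpha)}$ lies in a closed hyperplane. They then compute the envelopes of $E+rB$.

For the last assertion of (B) in nonseparable spaces, they use the Davis–Lindenstrauss theorem [DL].

The survey [O2] reports that no simplification of [O1] had been found by 2001. It also discusses the proof of Humphreys and Simpson [HS] for $X=c_0$. The later constructions of subspaces in [O3] and [S] still use the Davis–Johnson method. The convex sets of arbitrary successor order in [O4] are not balanced, so they do not give (B). I know of no previous proof of (B) that avoids the first two layers, and of no proof of Theorem D other than the original.

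### What is new

The contribution is the proofs.

* **Part (B).** All three layers are replaced by the series (5) and two short lemmas. No basic sequence is used, and the set is not constructed recursively. The tools are the Hahn–Banach, Goldstine and Mazur theorems, weak\* compactness, and dominated convergence. We construct the open set directly, so Ostrovskii's theorem on linear subspaces is neither used nor reproved.
* **Theorem D.** A Baire category argument replaces Lemmas 2.4–2.7 of [GKM]. It needs no separated sequence, no computation of interiors of cones, and no estimates of distances between cones.
* **Parts (A) and (C).** These are streamlined versions of the arguments in [GKM]. In (C) we prove the extension directly instead of quoting [CGM], and we exhibit a non-extendable function instead of using the open mapping theorem.

Only textbook results are assumed.

## 2. Envelopes of convex sets: proof of (A)

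We may assume that $U$ is nonempty and, after a translation, that $0\in U$. For any convex neighbourhood $C$ of $0$,
$$\operatorname{Int}C=\bigcup_{0<t<1}tC.\tag{2}$$

The $(\operatorname{Int}C)$-bounded sets are exactly the bounded subsets of the sets $tC$, $0<t<1$. Indeed, if $rD\subset C$ and $t<t'<1$, then $tC+(t'-t)rD\subset t'C\subset\operatorname{Int}C$. Conversely, if $S\subset MD$ and $S+rD\subset C$, then $(1+r/M)S\subset C$.

Since $C^{(1)}$ is convex, it follows that
$$\widetilde{\operatorname{Int}C}=\bigcup_{0<t<1}tC^{(1)}=\operatorname{Int}C^{(1)}.$$
With $C=U^{(\alpha)}$, this is the successor step in an inductive proof of $U^{[\alpha]}=\operatorname{Int}U^{(\alpha)}$. The limit step follows from (2) by interchanging unions.

The increasing chain $U^{(\alpha)}$ is eventually constant. By the Krein–Šmulian theorem, a convex set $C$ with $C^{(1)}=C$ is weak\* closed, so the final value is $\overline U^{\,*}$. The chain $U^{[\alpha]}$ therefore has final value $\operatorname{Int}\overline U^{\,*}$, which gives (a)$\Leftrightarrow$(b).

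Two convex sets with nonempty interior have the same interior if and only if they have the same norm closure. Applied to $U^{(1)}$ and $\overline U^{\,*}$, this gives (b)$\Leftrightarrow$(c).

Finally, if $U$ is boundedly regular, every $\widetilde U$-bounded set lies in a weak\* closed subset of $\widetilde U$. This gives (a). ∎

## 3. Long chains: proof of (B)

It suffices to find an absolutely convex open set $U$ with
$$U^{(\alpha)}\ne X^*=U^{(\alpha+1)}.\tag{3}$$
Indeed, (A) then gives $U^{[\alpha]}\neq X^*=U^{[\alpha+1]}$. All earlier inclusions are strict, because the chain stays constant once two consecutive terms agree. The set $U$ is unbounded because it is weak\* dense. For $\alpha\ge1$ it fails (a), so it is not boundedly regular.

Until §3.4, assume that $X$ is separable. We regard each space as a subspace of its bidual.

For a compact space $L$, let $L'$ be its set of non-isolated points. Fix a countable compact metric space $(K,d)$, with $d\le1$, whose Cantor–Bendixson derivatives
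$$K_0=K,\qquad K_{\beta+1}=K_\beta',\qquad K_\lambda=\bigcap_{\beta<\lambda}K_\beta\quad(\lambda\text{ a limit})$$
satisfy $K_\alpha=\{p\}$ for some point $p$. The ordinal interval $[1,\omega^\alpha]$ is such a space.

### 3.1. The set

As in [O1], we use functionals on $X^*$ that are small perturbations of elements of $X$.

The space $X^{**}/X$, like every infinite-dimensional normed space, has an infinite biorthogonal system. Lifting and rescaling it, we obtain $f_t\in X^{**}$ and $\varphi_t\in X^{***}$, for $t\in K$, such that
$$\varphi_t|_X=0,\qquad \varphi_t(f_s)=\delta_{st},\qquad \sum_{t\in K}\varepsilon_t\le1,\quad\text{where }\varepsilon_t=\|f_t\|.$$

The space $Y=X+\operatorname{span}\{f_t:t\in K\}$ is separable. Hence the topology of pointwise convergence on $Y$ is second countable on the unit ball of $X^{***}$. By Goldstine's theorem $D$ is dense in that ball for this topology, and therefore so is some countable set $D_0\subset D$. Put $N=\operatorname{span}D_0\subset X^*$. Then
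$$\text{every }\Phi\in X^{***}\text{ is the pointwise limit on }Y\text{ of a bounded sequence in }N.\tag{4}$$

By Goldstine's theorem again, there are $y_{t,n}\in X$ with $\|y_{t,n}\|\le\varepsilon_t$ such that $y_{t,n}\to f_t$ pointwise on $D_0$, and hence on $N$. Define $\gamma_t:[0,1]\to X$ by setting $\gamma_t(1/n)=y_{t,n}$, interpolating linearly between these points, and putting $\gamma_t(0)=0$. Then $\|\gamma_t(r)\|\le\varepsilon_t$, the map $\gamma_t$ is norm continuous on $(0,1]$, and
$$\lim_{r\downarrow0}\langle\gamma_t(r),\xi\rangle=\langle f_t,\xi\rangle\qquad(\xi\in N).$$

Fix $e\in X$ with $\|e\|=2$. For $s\in K$ and $\xi\in X^*$, put
$$x_s=e+\sum_{t\in K}\gamma_t\big(d(s,t)\big)\in X,\qquad \widehat\xi(s)=\langle x_s+f_s,\xi\rangle.\tag{5}$$
The required set is
$$U=\Big\{\xi\in X^*:\ \sup_{s\in K}|\widehat\xi(s)|<1\Big\}.$$
It is absolutely convex, and it is open because $\|x_s+f_s\|\le3$.

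We need two properties of (5):
$$\limsup_{s\to t}\|x_s-x_t\|\le\varepsilon_t\qquad(t\in K'),\tag{6}$$
$$\widehat\xi\text{ is continuous on }K\qquad(\xi\in N).\tag{7}$$
For (6), note that the series in (5) converges uniformly in $s$. Every term is norm continuous at $t$, except possibly the one indexed by $t$. That term vanishes at $t$ and has norm at most $\varepsilon_t$. For (7), write
$$\widehat\xi(s)=\langle e,\xi\rangle+\sum_{t\in K}\big\langle\gamma_t(d(s,t))+\delta_{st}f_t,\ \xi\big\rangle .$$
For $\xi\in N$, the term indexed by $t$ is continuous in $s$ and has modulus at most $\varepsilon_t\|\xi\|$.

### 3.2. One derivation removes the isolated points

For a nonempty closed set $L\subset K$, define
$$A(L)=\{\xi\in N:\ |\widehat\xi(s)|<1\text{ for all }s\in L\},$$
$$W(L)=\{\xi\in X^*:\ |\xi(x_s)|\le1+\varepsilon_s\|\xi\|\text{ for all }s\in L\}.$$
These sets will bound the derived sets of $U$ from inside and from outside.

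**Lemma 1.** *If $L$ is infinite, then $A(L')\subset A(L)^{(1)}$. If $L$ is finite, then $A(L)^{(1)}=X^*$.*

*Proof.* In the first case, take $\xi\in A(L')$ and put $F=\{s\in L:|\widehat\xi(s)|\ge1\}$. This set is compact by (7) and consists of isolated points of $L$. So it is finite and clopen in $L$. In the second case, take any $\xi\in X^*$ and put $F=L$.

In both cases, the function $h$ equal to $0$ on $F$ and to $\widehat\xi$ on $L\setminus F$ belongs to the open unit ball of $C(L)$. Put
$$\Phi=\xi-\sum_{t\in F}\widehat\xi(t)\varphi_t\in X^{***}.$$
Then $\Phi|_X=\xi$, and $\Phi(x_s+f_s)=h(s)$ for $s\in L$. By (4), there is a bounded sequence $\xi_n\in N$ such that $\xi_n\to\xi$ weak\* and $\widehat{\xi_n}\to h$ pointwise on $L$.

By (7) and dominated convergence, $\widehat{\xi_n}|_L\to h$ weakly in $C(L)$. Mazur's theorem therefore gives, for each $n$, some $\eta_n\in\operatorname{conv}\{\xi_k:k\ge n\}$ with $\max_L|\widehat{\eta_n}|<1$. The sequence $(\eta_n)$ is bounded, lies in $A(L)$, and converges weak\* to $\xi$. ∎

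**Lemma 2.** *If $L$ is infinite, then $W(L)^{(1)}\subset W(L')$.*

*Proof.* Let $\xi$ lie in the weak\* closure of $W(L)\cap MD$. Since $x_s\in X$, we have $|\xi(x_s)|\le1+M\varepsilon_s$ for all $s\in L$. Hence, for $t\in L'$ and $s\in L$,
$$|\xi(x_t)|\le1+M\varepsilon_s+\|\xi\|\,\|x_s-x_t\|.$$
Let $s\to t$ through distinct points of $L$. Then $\varepsilon_s\to0$ by summability, and (6) gives $|\xi(x_t)|\le1+\varepsilon_t\|\xi\|$. ∎

### 3.3. Conclusion for separable spaces

We claim that
$$A(K_\beta)\subset U^{(\beta)}\subset W(K_\beta)\qquad(\beta\le\alpha).\tag{8}$$
For $\beta=0$, the first inclusion follows from (7) and compactness, and the second from $\|f_s\|=\varepsilon_s$. The two lemmas give the successor step.

Let $\lambda\le\alpha$ be a limit ordinal. The second inclusion persists because $W(K_\beta)\subset W(K_\lambda)$ for $\beta<\lambda$. If $\xi\in A(K_\lambda)$, the compact set $\{s\in K:|\widehat\xi(s)|\ge1\}$ misses $\bigcap_{\beta<\lambda}K_\beta$. It therefore misses some $K_\beta$ with $\beta<\lambda$, so $\xi\in A(K_\beta)\subset U^{(\lambda)}$. This proves (8).

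Since $K_\alpha=\{p\}$, Lemma 1 and (8) give
$$U^{(\alpha+1)}\supset A(\{p\})^{(1)}=X^*.$$
On the other hand, $\|x_p\|\ge2-\sum_{t\ne p}\varepsilon_t\ge1+\varepsilon_p$. Choose $\xi$ with $\|\xi\|=2$ and $\xi(x_p)=2\|x_p\|$. Then $\xi\notin W(\{p\})$, so $\xi\notin U^{(\alpha)}$. This proves (3) for separable $X$, and with it Theorem 4.2 of [GKM].

### 3.4. Nonseparable spaces

This reduction is standard, and its second half is from [O1, O3]. We include the proof.

We first find a separable non-quasireflexive subspace of $X$. Choose a subspace $G\subset X^{**}$ of countably infinite dimension with $G\cap X=\{0\}$. Below, "norms" means "norms with constant 1".

Starting from $Z_1=\{0\}$, choose increasing sequences of separable subspaces $Z_n\subset X$ and $M_n\subset X^*$ such that $M_n$ norms $Z_n+G$ and $Z_{n+1}$ norms $M_n$. Put $Z=\overline{\bigcup Z_n}$ and $M=\bigcup M_n$. Then $M$ norms $Z+G$, and restriction embeds $M$ isometrically in $Z^*$.

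By Hahn–Banach, each element $g_j$ of a Hamel basis of $G$ agrees on $M$ with some $g_j'\in Z^{**}$. Suppose that a finite sum $\sum c_jg_j'$ equals $z\in Z$. Then $\sum c_jg_j-z\in Z+G$ vanishes on $M$, so it is zero, and all $c_j$ vanish. Thus $Z^{**}/Z$ is infinite-dimensional.

Let $R:X^*\to Z^*$ be the restriction map. For every $V\subset Z^*$,
$$(R^{-1}V)^{(1)}=R^{-1}(V^{(1)}).$$
The inclusion $\subset$ holds because $R$ is bounded and weak\* continuous. For the converse, let a bounded net in $V$ converge weak\* to $R\xi$. Its norm-preserving extensions have a subnet $\eta_i$ converging weak\* to some $\eta$ with $R\eta=R\xi$. Then $\eta_i+\xi-\eta$ is a bounded net in $R^{-1}V$ converging weak\* to $\xi$.

By induction, the same identity holds for derived sets of every order. So if $V$ is the set constructed above for $Z$, then $U=R^{-1}V$ is absolutely convex, open, and satisfies (3). ∎

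## 4. Holomorphic extension: proof of (C)

**Sufficiency.** Let $f\in H_{w^*u}(U)$. For each $U$-bounded $S$, uniform continuity gives a unique weak\* continuous extension of $f|_S$ to the compact set $\overline S^{\,*}$. These extensions are compatible, since a union of two $U$-bounded sets is $U$-bounded. They define a function $\tilde f$ on $\widetilde U$ that is uniformly weak\* continuous on each $\overline S^{\,*}$.

Let $\xi\in\overline S^{\,*}$. Choose a net $\xi_i\in S$ converging weak\* to $\xi$, and choose $r>0$ such that $S+rD$ is $U$-bounded. Uniform continuity on $\overline{S+rD}^{\,*}$ gives
$$f(\xi_i+\eta)\to\tilde f(\xi+\eta)\quad\text{uniformly for }\eta\in rB.$$
A uniform limit of holomorphic functions is holomorphic, so $\tilde f$ is holomorphic. If $U$ is boundedly regular, every $\widetilde U$-bounded set lies in some $\overline S^{\,*}$, and hence $\tilde f\in H_{w^*u}(\widetilde U)$.

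**Necessity.** Let $Q_n$ be the weak\* closure of $(1-2^{-n})U\cap nD$. These sets are increasing, absolutely convex and weak\* compact. By §2, their union is $\widetilde U$ and every $U$-bounded set lies in one of them.

Suppose that $U$ is not boundedly regular. Then some $\widetilde U$-bounded set $E$ lies in no $Q_n$. After passing to a subsequence of $(Q_n)$, we can choose $\xi_n\in(E\cap Q_{n+1})\setminus Q_n$. By Hahn–Banach, there are $y_n\in X$ with
$$\max_{\xi\in Q_n}|\xi(y_n)|<1<|\xi_n(y_n)|.$$
Choose successively integers $k_n$ so large that the polynomials $P_n(\xi)=\xi(y_n)^{k_n}$ satisfy
$$\max_{Q_n}|P_n|\le2^{-n},\qquad |P_n(\xi_n)|\ge n+\sum_{j<n}|P_j(\xi_n)|.$$

The series $f=\sum_nP_n$ converges uniformly on every $Q_m$, and hence locally uniformly on $\widetilde U$ by (1). Thus $f$ is holomorphic on $\widetilde U$, and $f|_U\in H_{w^*u}(U)$. Since $\widetilde U$ is convex, the identity theorem shows that $f$ is the only holomorphic extension of $f|_U$ to $\widetilde U$.

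Since $\xi_n\in Q_j$ for $j>n$, we have $|f(\xi_n)|\ge n-1$. So $f$ is unbounded on the weak\* totally bounded set $E$, and cannot be uniformly weak\* continuous there. Hence $f|_U$ has no extension in $H_{w^*u}(\widetilde U)$. ∎

## 5. The balanced example: proof of Theorem D

The diameter hypothesis has the following consequence.

> **(∗)** A nonempty relatively weak\* open subset $V$ of a ball $\eta+rD$ cannot be covered by countably many closed balls of diameter less than $r\varepsilon$.

Indeed, $V$ is weak\* locally compact, so it is a Baire space. Closed balls are weak\* closed. One of the covering balls would therefore contain a nonempty relatively weak\* open subset of $\eta+rD$, and such a set has diameter at least $r\varepsilon$.

As in [GKM], we attach thinner and thinner spikes to a smaller ball. Let $(\xi_n)$ be any weak\* dense sequence in $B$, and put
$$T_n=\{\lambda\xi_n:|\lambda|\le1\}+\frac{\varepsilon}{8n}D,\qquad F_m=\tfrac12D\cup T_1\cup\dots\cup T_m,$$
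$$F=\bigcup_mF_m,\qquad U=\operatorname{Int}(F\cap D).$$
The sets $T_n$ and $F_m$ are balanced and weak\* compact. Since $\{\lambda\xi_n:|\lambda|\le1\}$ is norm compact, $T_n$ is covered by finitely many closed balls of diameter $\varepsilon/(2n)$.

The set $U$ is open, balanced and contained in $B$. It contains every $\xi_n$, so it is weak\* dense in $B$. By (∗), the sets $T_n$ do not cover $\frac34D\setminus\frac12D$. Hence $U\ne B$.

Let $S$ be $U$-bounded, with $S+rD\subset U$, and fix $m\ge1/r$. For $\eta\in S$, the set $(\eta+rD)\setminus F_m$ is relatively weak\* open in $\eta+rD$ and is covered by the sets $T_n$ with $n>m$. By (∗) it is empty. Thus $S\subset F_m\cap D$, and so $\overline S^{\,*}\subset F\cap D$.

It follows that $\widetilde U$ is an open subset of $F\cap D$ containing $U$. Therefore $\widetilde U=U$. ∎
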